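# Lieb–Thirring inequalities for the shifted Coulomb Hamiltonian via the midpoint rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Carvalho Corso, Weidl and Zeng that, for $d\ge3$ and $1\le\gamma<d/2$, the Riesz means of the shifted Coulomb Hamiltonian lie strictly below their semi-classical value. The Riesz mean turns out to be a midpoint sum of a convex function of $d-1$ variables, and the semi-classical value is the integral of the same function. All dimensions and exponents are treated at once. By a separate argument, we also shorten the analysis of the optimal Cwikel–Lieb–Rozenblum constant for these operators and reduce it to a maximum of at most five numbers.

## 1. Introduction and statement of the main results

Consider a Schrödinger operator $-\Delta-V$ in $\mathrm L^2(\mathbb R^d)$ with $d\ge3$. For $\gamma\ge0$, its Riesz mean $\operatorname{Tr}(-\Delta-V)_-^\gamma$ is the sum of $|\lambda|^\gamma$ over the negative eigenvalues $\lambda$, counted with multiplicity. The Lieb–Thirring (LT) inequality states that

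$$
\operatorname{Tr}(-\Delta-V)_-^\gamma\le R\,L^{\rm cl}_{\gamma,d}\int_{\mathbb R^d}V_+^{\gamma+d/2}\,\mathrm dx,
\qquad
L^{\rm cl}_{\gamma,d}:=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)},
\tag{1.1}
$$

with a factor $R$ that depends only on $\gamma$ and $d$. For $\gamma>0$ this goes back to [LT76]. The case $\gamma=0$ is the Cwikel–Lieb–Rozenblum (CLR) inequality [Cwi77, Lie80, Roz76]. An account of the search for the best factor $R$ can be found in [FLW23].

This paper concerns the shifted Coulomb Hamiltonian

$$
H:=-\Delta-\frac{\kappa}{|x|}+\Lambda,\qquad\kappa,\Lambda>0 .
$$

For these operators, (1.1) holds with $R=1$ when $1\le\gamma<d/2$. This was shown for $d=3$ in [FLW23, Section 5.2.2], and for all $d\ge3$ by Carvalho Corso, Weidl and Zeng [CWZ25]. Frank, Helffer and Nicoleau [FHN26] recently extended the range to $\gamma\ge2/3$ for $d=3$, using a formula of Abel–Plana type. They also report that no extension below $\gamma=1$ is possible for $d\ge4$. In those dimensions, the only earlier proof we know of is the one in [CWZ25].

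We make two contributions.

1. We derive the main theorem of [CWZ25], including strictness, from a single use of convexity.
2. We give a short proof, with a narrower range of candidates, of the results of [CWZ25] on CLR constants.

### 1.1. Main results (i)

**Theorem 1.1** (Optimal LT inequalities; [CWZ25, Theorem 1.1]). *If $d\ge3$, $1\le\gamma<d/2$ and $\kappa,\Lambda>0$, then*

$$
\operatorname{Tr}\Big(-\Delta-\frac{\kappa}{|x|}+\Lambda\Big)_-^\gamma
<L^{\rm cl}_{\gamma,d}\int_{\mathbb R^d}\Big(\frac{\kappa}{|x|}-\Lambda\Big)_+^{\gamma+d/2}\mathrm dx .
\tag{1.2}
$$

The proof in [CWZ25] reduces to $\gamma=1$ by the Aizenman–Lieb argument [AL78] and handles $d=3$ separately. For $d\ge4$, it estimates the eigenvalue sum by Pochhammer identities and summation by parts, optimizes over $\kappa/\sqrt\Lambda$, and then proves a monotonicity lemma for the resulting function. The proof below needs none of these steps. The only spectral result it quotes is the classical formula for the Coulomb eigenvalues and their multiplicities.

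Our tool is the midpoint (Hermite–Hadamard) inequality: the value of a convex function at the centre of a cube is at most its average over the cube. Convexity is familiar in this subject. De la Bretèche [dlB99] proved the semi-classical bound for traces of convex functions of the harmonic oscillator; see also Laptev [Lap99]. Apart from strictness and a singularity at the origin, inequality (2.6) below is that bound for the isotropic oscillator in dimension $d-1$, and we include its proof. What we add is the observation that the Coulomb problem in dimension $d$ takes this form once a linear factor is moved from the multiplicity into the summand.

### 1.2. Main results (ii)

For $\ell\in\mathbb N_0$, set

$$
Q_d(\ell):=\frac{(\ell+\frac d2)\prod_{k=1}^{d-1}(\ell+k)}{(\ell+\frac{d-1}2)^d},
\qquad
A_d(\ell):=\frac{(\ell+\frac d2)\prod_{k=1}^{d-1}(\ell+k)}{(\ell+\frac d2)^{d/2}(\ell+\frac d2-1)^{d/2}} .
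$$

Let $Q_d^*$ and $A_d^*$ be the suprema of these sequences. Glaser, Grosse and Martin [GGM78] conjectured that $A_d^*$ is the best factor $R$ in the CLR inequality for general potentials.

**Theorem 1.2** (Optimal CLR inequalities). *Let $d\ge3$ and $t_d:=d^2/6-d$.*

*(a) For $\gamma=0$, the smallest $R$ for which (1.1) holds for all $V=\kappa|x|^{-1}-\Lambda$ with $\kappa,\Lambda>0$ is $Q_d^*$.*

*(b) The suprema $Q_d^*$ and $A_d^*$ are attained and exceed $1$. Every maximizer $\ell$ of either sequence satisfies $|\ell-t_d|\le2$.*

*(c) As $d\to\infty$, both $Q_d^*$ and $A_d^*$ equal $1+\frac3{2d}+\frac{45}{8d^2}+\mathcal O(d^{-3})$.*

With intervals of length about $d$ in part (b), these results are due to [CWZ25, Theorems 1.4 and 1.8, Proposition 1.5]. There, the maximizers are located by counting the zeros and poles of logarithmic derivatives. We compare consecutive terms instead.

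### 1.3. Outline of the paper

Section 2 contains the entire proof of Theorem 1.1. Theorem 1.2 is proved in Section 3.

## 2. On the LT inequalities with the semi-classical constant

Throughout this section, $\eta:=\kappa/\sqrt\Lambda$ and

$$
f(t):=t\,\Big(\frac{\kappa^2}{4t^2}-\Lambda\Big)_+^\gamma,\qquad t>0 .
$$

We first express both sides of (1.2) through $f$.

### 2.1. The Coulomb spectrum

Put $\nu_j:=j+\frac{d-1}2$ for $j\in\mathbb N_0$. By [FLW23, Section 4.2.3], the negative spectrum of $-\Delta-\kappa|x|^{-1}$ consists of the eigenvalues $-\kappa^2/(4\nu_j^2)$, with multiplicities

$$
\mu_j=\frac{(2j+d-1)\,(j+d-2)!}{(d-1)!\,j!}=\frac{2\nu_j}{d-1}\binom{j+d-2}{d-2}.
\tag{2.1}
$$

Consequently,

$$
\operatorname{Tr}H_-^\gamma=\frac2{d-1}\sum_{j=0}^\infty\binom{j+d-2}{d-2}f(\nu_j).
\tag{2.2}
$$

### 2.2. The phase space integral

For $0\le\gamma<d/2$, polar coordinates with $|x|=\kappa s/\Lambda$ lead to a beta integral:

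$$
\begin{aligned}
L^{\rm cl}_{\gamma,d}\int_{\mathbb R^d}\Big(\frac\kappa{|x|}-\Lambda\Big)_+^{\gamma+d/2}\mathrm dx
&=L^{\rm cl}_{\gamma,d}\,\frac{2\pi^{d/2}}{\Gamma(\frac d2)}\,\Lambda^\gamma\eta^d\,
B\big(\tfrac d2-\gamma,\gamma+1+\tfrac d2\big)\\
&=\frac{\Lambda^\gamma\eta^d}{2^d(d-1)!}\,B\big(\tfrac d2-\gamma,\gamma+1\big).
\end{aligned}
\tag{2.3}
$$

The substitution $t=\frac\eta2\sqrt s$ gives $\int_0^\infty f(t)\,t^{d-2}\,\mathrm dt=2^{-d-1}\Lambda^\gamma\eta^dB(\frac d2-\gamma,\gamma+1)$. Hence

$$
L^{\rm cl}_{\gamma,d}\int_{\mathbb R^d}\Big(\frac\kappa{|x|}-\Lambda\Big)_+^{\gamma+d/2}\mathrm dx
=\frac2{d-1}\int_0^\infty f(t)\,\frac{t^{d-2}}{(d-2)!}\,\mathrm dt .
\tag{2.4}
$$

This form of the phase space integral also appears in [FHN26, Section 2.5].

### 2.3. Proving the LT inequality

*Proof of Theorem 1.1.*

*Step 1: $f$ is convex.* Since $\gamma\ge1$, the function $g(s):=(\kappa^2s^2/4-\Lambda)_+^\gamma$ is convex. It is therefore a supremum of affine functions $a_is+b_i$. Then $f(t)=t\,g(1/t)=\sup_i(a_i+b_it)$ is convex on $(0,\infty)$.

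*Step 2: the midpoint rule.* Define $F(y):=f(y_1+\dots+y_{d-1})$, which is convex and non-negative on $(0,\infty)^{d-1}$. For $k\in\mathbb N_0^{d-1}$, let $c_k$ be the centre of the cube $C_k:=k+(0,1)^{d-1}$. We have

$$
F(c_k)\le\tfrac12\big(F(c_k+u)+F(c_k-u)\big)\qquad\text{for }u\in(-\tfrac12,\tfrac12)^{d-1},
\tag{2.5}
$$

and integration over $u$ gives $F(c_k)\le\int_{C_k}F$. This is strict for $k=0$. Indeed, $f(t)\to\infty$ as $t\downarrow0$, so (2.5) is strict whenever $c_0+u$ is close to the origin.

*Step 3: summing over the cubes.* Exactly $\binom{j+d-2}{d-2}$ indices $k$ satisfy $k_1+\dots+k_{d-1}=j$, and each of them has $F(c_k)=f(\nu_j)$. Moreover, the part of $(0,\infty)^{d-1}$ where $y_1+\dots+y_{d-1}<t$ has volume $t^{d-1}/(d-1)!$. Thus

$$
\sum_{j=0}^\infty\binom{j+d-2}{d-2}f(\nu_j)
=\sum_kF(c_k)
<\int_{(0,\infty)^{d-1}}F(y)\,\mathrm dy
=\int_0^\infty f(t)\,\frac{t^{d-2}}{(d-2)!}\,\mathrm dt .
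\tag{2.6}
$$

By (2.2) and (2.4), multiplying by $2/(d-1)$ gives (1.2). ∎

**Remark 2.1** (Optimality). The function $f$ is non-increasing, so $F(c_k)$ is at least the integral of $F$ over $c_k+(0,1)^{d-1}$. Hence $\sum_kF(c_k)\ge\int_{(1/2,\infty)^{d-1}}F$. After the substitution $y=\eta y'$, monotone convergence shows that the quotient of the two sides of (1.2) tends to $1$ as $\eta\to\infty$. The constant $L^{\rm cl}_{\gamma,d}$ therefore cannot be lowered.

**Remark 2.2** (A remainder term). Let $\gamma=1$ and $\eta>d-1$, so that $H$ has negative spectrum. Then $f(t)\ge\kappa^2/(4t)-\Lambda t$, with equality at $t=\nu_0$. For $k=0$ and $v:=u_1+\dots+u_{d-1}$, the two sides of (2.5) thus differ by at least

$$
\frac{\kappa^2}4\Big(\frac{\nu_0}{\nu_0^2-v^2}-\frac1{\nu_0}\Big)\ge\frac{\kappa^2v^2}{4\nu_0^3}.
$$

The average of $v^2$ is $(d-1)/12$, so the two sides of (1.2) differ by at least $\kappa^2/(3(d-1)^3)$ for every $d\ge3$. For $d\ge4$, strictness is obtained in [CWZ25, Proposition 1.2] from the remainder $\kappa^2/(4(d-1)(d-2)^2)$. That remainder is larger than ours for $4\le d\le8$ and smaller for $d\ge9$.

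## 3. On the optimal CLR constants

*Proof of Theorem 1.2.*

*Step 1: part (a).* For $\eta\le2\nu_0$, the operator $H$ has no negative eigenvalues. For $2\nu_\ell<\eta\le2\nu_{\ell+1}$, formula (2.1) and induction on $\ell$ give

$$
\operatorname{Tr}H_-^0=\sum_{j=0}^\ell\mu_j=\frac{2\ell+d}{d!}\prod_{k=1}^{d-1}(\ell+k).
$$

By (2.3), the semi-classical value is $\eta^d/(2^{d-1}d!)$. The quotient of the two decreases on this interval and tends to $Q_d(\ell)$ as $\eta\downarrow2\nu_\ell$. This proves (a).

*Step 2: part (b).* Both sequences tend to $1$ as $\ell\to\infty$, and by Lemma 3.1 below they are eventually strictly decreasing. So their suprema are attained and exceed $1$. By the same lemma, an index $\ell<t_d-2$ gives a smaller value than $\ell+1$. An index $\ell>t_d+2$ is positive and gives a smaller value than $\ell-1$. This proves (b).

*Step 3: part (c).* Let $|\ell-t_d|\le2$, so that $z:=2\ell+d-1=d^2/3-d+\mathcal O(1)$. We can write $Q_d(\ell)=\prod_{k=0}^{d-1}(1+b_k/z)$, where $b_0:=1$ and $b_k:=2k-d+1$ for $k\ge1$. The numbers $b_1,\dots,b_{d-2}$ are symmetric about zero, and we find

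$$
\sum_kb_k=d,\qquad
\sum_kb_k^2=1+(d-1)^2+\frac{(d-1)(d-2)(d-3)}3=dz+\mathcal O(d),
$$

as well as $\sum_kb_k^3=\mathcal O(d^3)$ and $\sum_kb_k^4=\mathcal O(d^5)$. Expanding the logarithm yields

$$
\log Q_d(\ell)=\frac d{2z}+\mathcal O(d^{-3})=\frac3{2d}+\frac9{2d^2}+\mathcal O(d^{-3}).
$$

Finally, $A_d(\ell)/Q_d(\ell)=(1-z^{-2})^{-d/2}=1+\mathcal O(d^{-3})$. Exponentiating and using (b), we obtain (c). ∎

**Lemma 3.1.** *Let $d\ge3$, let $S$ be $Q_d$ or $A_d$, and let $\ell\ge1$ be an integer. Then $S(\ell)<S(\ell-1)$ if $\ell>t_d+2$, and $S(\ell)>S(\ell-1)$ if $\ell<t_d-1$.*

*Proof.* Put $m:=d-1$, $z:=2\ell+m$ and $c:=m^2-m+1$. Then

$$
1+m^3=dc,\qquad 3z-c=6(\ell-t_d-1).
$$

With $a=1$ for $S=Q_d$ and $a=2$ for $S=A_d$, the definitions give

$$
\frac{S(\ell)}{S(\ell-1)}=\frac{z+1}{z-1}\cdot\frac{z+m}{z-m}\cdot\Big(\frac{z-1-a}{z-1+a}\Big)^{d/a}.
$$

We therefore have to determine the sign of

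$$
\psi:=\frac1{2d}\log\frac{S(\ell)}{S(\ell-1)}
=\frac1d\Big(\operatorname{artanh}\frac1z+\operatorname{artanh}\frac mz\Big)-\frac1a\operatorname{artanh}\frac a{z-1}.
$$

The power series of $\operatorname{artanh}$ shows that $s+\frac{s^3}3<\operatorname{artanh}s<s+\frac{s^3}{3(1-s^2)}$ for $0<s<1$. Since $m\ge1$ and $a\le2$, it follows that

$$
\frac{c(z-1)}{z^2}-3-\frac{4z}{(z+1)(z-3)}
<3z(z-1)\,\psi
<\frac{c(z-1)}{z^2-m^2}-3 .
\tag{3.1}
$$

Suppose that $\ell>t_d+2$. Then the integer $3z-c$ is at least $7$, and

$$
3(z^2-m^2)-c(z-1)=z(3z-c)+c-3m^2\ge\frac{7(c+7)}3+c-3m^2=\frac{(m-5)^2+34}3>0 .
$$

The upper bound in (3.1) now gives $\psi<0$.

Suppose that $1\le\ell<t_d-1$. Then $c>3z+12$. Also $t_d>2$, which forces $d\ge8$ and $z\ge9$, so that $(z+1)(z-3)\ge\frac23z^2$. The lower bound in (3.1) is therefore at least

$$
\frac{9z-12}{z^2}-\frac6z=\frac{3z-12}{z^2}>0 .
$$

Hence $\psi>0$. ∎

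**Remark 3.2.** For $d=3,4$, part (b) leaves only $\ell=0$. For $d\ge5$, every $\ell\in\mathbb N_0$ with $|\ell-t_d|\le2$ satisfies

$$
\Big\lfloor\frac{d^2}6-\frac{3d}2+\frac73\Big\rfloor\le\ell\le\Big\lceil\frac{d^2}6-\frac d2-1\Big\rceil .
$$

For $d\ge9$ this holds even without rounding. For $d=5,6,7,8$ it follows by checking the respective ranges $0\le\ell\le1$, $0\le\ell\le2$, $0\le\ell\le3$ and $1\le\ell\le4$. Our candidates thus lie within the ranges of [CWZ25, Theorems 1.4 and 1.8], so Theorem 1.2 implies both theorems.
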